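# The Genus of the Fermi Curve of the Two-Dimensional $O(N)$ Sigma Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krichever and Nekrasov proved that the Fermi curve of a doubly periodic solution of the $O(N)$ sigma model is algebraic. We show that for real solutions its genus is at most $C(1+\mathcal E)$, where $\mathcal E$ is the energy and $C$ depends neither on $N$ nor on the torus. The curve is reducible exactly when the solution is isotropic, and its components are then elliptic Calogero–Moser curves with $\mathcal E/2\pi$ particles. In all other cases, twisted or not, it is a quotient of the zero-curvature spectral curve, and its genus is at most $CN(1+\sqrt{\mathcal E})$. In both bounds the exponent of $\mathcal E$ is optimal.

## 1 Introduction

The coordinates of a harmonic map from a surface to a sphere solve a Schrödinger equation whose potential is proportional to the energy density. When the surface is a torus, the Bloch solutions of this equation form a Riemann surface, the Fermi curve. For a general potential its genus is infinite. The main theorem of Krichever and Nekrasov [13] says that for harmonic maps it is finite. In this paper we determine the structure of the curve and estimate its genus.

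### 1.1 Twisted solutions on a two-torus

Let $\Sigma=\mathbb C/\Lambda$. After a linear change of $z=x+iy$ we have $\Lambda=\mathbb Z+\tau\mathbb Z$ with $\tau_2=\operatorname{Im}\tau\ge\sqrt3/2$. A *solution* is a smooth map $q\colon\mathbb C\to\mathbb C^N$ such that
$$(q,q)=1,\qquad q_{z\bar z}=uq,\qquad u=-(q_z,q_{\bar z}),\qquad q(z+\omega)=h_\omega q(z)\quad(\omega\in\Lambda),$$
where $h\colon\Lambda\to O(N,\mathbb C)$ is a homomorphism. It is *real* if $q$ and $h$ are real, *untwisted* if $h=1$, and *full* if the functions $q^i$ are linearly independent. It is *isotropic* ($w_\infty$-harmonic in [13]) if $(\partial_z^jq,q)=0$ for all $j>0$.

We write $\langle\cdot\rangle$ for the average over $\Sigma$ and $\|\cdot\|$ for the corresponding $L^2$ norm. The energy of a real solution is
$$\mathcal E=\frac12\int_\Sigma|dq|^2\,dx\,dy=-2\tau_2\langle u\rangle .$$

### 1.2 Two spectral curves

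Let $X=\operatorname{Hom}(\Lambda,\mathbb C^\times)$. The Bloch locus $C_u\subset X$ consists of those $w$ for which the problem
$$\psi_{z\bar z}=u\psi,\qquad \psi(z+\omega)=w(\omega)\psi(z)\tag{1.1}$$
has a nonzero solution. Its normalization $\Gamma^\circ$ is the *Fermi curve*. The multiplier at $p\in\Gamma^\circ$ is denoted by $w_p$.

A second curve comes from Pohlmeyer's zero-curvature representation [16]. Put $A=dq\,q^t-q\,dq^t$. Then the system
$$\Psi_z=(1-\lambda^{-1})A_z\Psi,\qquad \Psi_{\bar z}=(1-\lambda)A_{\bar z}\Psi\tag{1.2}$$
is compatible for every $\lambda\in\mathbb C^\times$. The commuting monodromy operators $B_\omega(\lambda)\colon\Psi\mapsto h_\omega^{-1}\Psi(\cdot+\omega)$ act on its solutions, and their joint spectrum is the zero-curvature spectral curve.

Such linear systems underlie the work of Hitchin [9], Burstall [1] and McIntosh [14] on harmonic tori. For minimal tori in $S^3$, Taimanov [17] identified Hitchin's curve with the Floquet curve of a Dirac operator. How the zero-curvature curve is related to the Fermi curve of (1.1) is left as an open question in [13].

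The finiteness proof in [13] uses the finite dimensionality of the kernel of an elliptic operator, and does not estimate the genus in terms of the energy. Such estimates are known for the zero-curvature curves of some special targets. Ferus, Leschke, Pedit and Pinkall [5] proved that the energy of harmonic tori in $S^2$ and of minimal tori in $S^3$ grows at least quadratically with the spectral genus. Haskins [8] proved linear growth for minimal Legendrian tori in $S^5$ and conjectured quadratic growth.

### 1.3 Results

The letter $C$ always denotes an absolute constant.

**Theorem 1.1.** *The Fermi curve of any solution, complex and twisted ones included, becomes a compact Riemann surface $\Gamma$ after adding at most two points. Let $q$ be real and nonconstant. Then exactly two points $P_\pm$ are added, and the following holds.*

*(a) If $q$ is not isotropic, then $\Gamma$ is connected. It carries a meromorphic function $\mu$ of degree $d$, $2\le d\le N$, with $\mu(P_+)=0$ and $\mu(P_-)=\infty$, such that*
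$$\det\big(t-B_\omega(\lambda)\big)=R_\omega(t)\prod_{\mu(p)=\lambda^2}\big(t-w_p(\omega)\big),\tag{1.3}$$
*where the polynomial $R_\omega$ is independent of $\lambda$. Its genus satisfies*
$$g(\Gamma)\le C\,d\,\big(1+\sqrt{\mathcal E}\big).\tag{1.4}$$
*If $q$ is untwisted, then also $d\le C(1+\sqrt{\mathcal E})$.*

*(b) If $q$ is isotropic, then $n=\mathcal E/2\pi$ is an integer and $\Gamma$ has two complex conjugate components $\Gamma_\pm$. The component $\Gamma_+$ is the normalization of a symmetric spectral curve of the $n$-particle elliptic Calogero–Moser system, and $g(\Gamma_\pm)\le n$. If $q$ is untwisted and full, then*
$$g(\Gamma_\pm)\le \frac{\mathcal E}{2\pi}-\frac{N(N-1)}2 .\tag{1.5}$$

*(c) If $q$ is untwisted, the total genus of $\Gamma$ is at most $C(1+\mathcal E)$.*

Part (c) follows at once from (a) and (b). Formula (1.3) answers the question of [13]. The Fermi curve is obtained from the zero-curvature curve by discarding the components with constant multipliers, dividing by $\lambda\mapsto-\lambda$, and normalizing. Part (b) shows that the Calogero–Moser curves, used in [13] to construct isotropic solutions, occur for all real isotropic solutions.

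*Remark 1.2.* The examples of Section 6 show that (1.5) is attained for $N=3$, that the linear growth in (c) is optimal, and that neither factor in (1.4) can be replaced by a smaller power. We do not find the best constant $C$. We also do not know whether the product in (1.4) is optimal when $d$ and $\mathcal E$ are both large.

*Remark 1.3.* We prove (1.4) for the arithmetic genus of the possibly singular curve $\Gamma'$ formed by the pairs $(\mu(p),w_p)$ and the two smooth points $P_\pm$. With the genus measured on $\Gamma'$, this gives quadratic growth of the kind conjectured in [8] for non-isotropic harmonic tori in every sphere.

## 2 The Fermi curve is algebraic

In this section $q$ may be complex, and the implied constants depend on $q$. We abbreviate $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$.

### 2.1 Bloch solutions with large quasi-momenta

The characters of $\Sigma$ are $\exp(\kappa\bar z-\bar\kappa z)$ with $\kappa\in\Lambda^*=(\pi/\tau_2)\Lambda$. Writing $w(\omega)=e^{k\omega+\ell\bar\omega}$ identifies $X$ with $\mathbb C^2/\{(-\bar\kappa,\kappa)\}$. The function
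$$\eta=k+\bar\ell$$
is single-valued and proper on $X$, and $\log|w(\omega)|=\operatorname{Re}(\eta\omega)$. For $\psi=e^{kz+\ell\bar z}\phi$, problem (1.1) becomes the equation
$$(\partial+k)(\bar\partial+\ell)\phi=u\phi\tag{2.1}$$
on $\Sigma$.

This is a holomorphic family of elliptic equations of index zero. Locally it reduces to a finite square linear system, whose determinant $\mathcal D$ is defined up to a unit and has zero set $C_u$. Transposition shows that $C_u$ is invariant under $\sigma\colon w\mapsto w^{-1}$.

Put $\delta_+=\operatorname{dist}(\ell,\Lambda^*)$ and $\delta_-=\operatorname{dist}(\bar k,\Lambda^*)$. The operators $\partial+k$ and $\bar\partial+\ell$ multiply Fourier coefficients by $k-\bar\kappa$ and $\ell+\kappa$, and
$$(k-\bar\kappa)+\overline{(\ell+\kappa)}=\eta .\tag{2.2}$$
Thus one of the two factors has modulus at least $|\eta|/2$, and $\min\delta_\pm=O(1/|\eta|)$ on $C_u$. In particular $C_u\neq X$, so $C_u$ is an analytic curve.

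Let $4\varepsilon$ be the length of a shortest nonzero vector of $\Lambda^*$. The next lemma is the elementary part of the perturbation theory of [11].

**Lemma 2.1.** *(i) Every irreducible component of $C_u$ contains points with $\max\delta_\pm\ge\varepsilon$ and $|\eta|$ arbitrarily large.*

*(ii) Let $(k,\ell)\in C_u$ with $|\ell|\le\varepsilon$, $\delta_-\ge\varepsilon$ and $|k|$ large. Then the solutions of (2.1) are the multiples of one function $\phi$, and*
$$\|\phi-1\|=O(k^{-1}),\qquad k\ell=\langle u\rangle+O(k^{-1}).$$
*Moreover, $\ell$ is determined by $k$, and $d\mathcal D\ne0$ at $(k,\ell)$.*

*Proof.* (i) The set $\{\max\delta_\pm<\varepsilon\}$ is a disjoint union of relatively compact bidiscs, on each of which $\eta$ varies by at most $4\varepsilon$. A component of $C_u$ is connected, and it is noncompact because $X\cong(\mathbb C^\times)^2$. If all its distant points lay in these bidiscs, its intersection with a distant bidisc would be a nonempty proper subset that is open and closed.

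(ii) For $\kappa\neq0$ both factors have modulus at least $\varepsilon$. Hence $\|\phi-\langle\phi\rangle\|=O(k^{-1})\|\phi\|$ for every solution. The solution space is therefore a line, and we normalize $\langle\phi\rangle=1$. Averaging (2.1) gives $k\ell=\langle u\phi\rangle$. Since $\|(\bar\partial+\ell)\phi\|\le\varepsilon^{-1}\|u\phi\|$, we also have $\|\partial\phi\|=\|\bar\partial\phi\|=O(1)$.

Let $(k,\ell')$ be a point of the same kind, and let $\phi^*$ be the normalized solution at $(-k,-\ell')$. Integration by parts gives
$$(\ell-\ell')\,\langle\phi^*(\partial+k)\phi\rangle=0 .$$
The second factor is $k+O(1)$, so $\ell=\ell'$. For $\ell=\ell'$ this factor is a nonzero multiple of $\partial_\ell\mathcal D$. ∎

The lemma remains true with $z,k$ and $\bar z,\ell$ interchanged. Hence $\mathcal D$ is a reduced equation of $C_u$, and outside a discrete subset of $C_u$ the Bloch solution is unique up to a factor. Locally on $\Gamma^\circ$ we can choose a nonzero solution $\psi=\psi_p$ holomorphic in $p$: take a nonzero column of the adjugate of the finite system and divide by the common zero of its entries.

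### 2.2 The function $\mu$

Since $\psi$ and $q$ solve the same equation, the form
$$\beta=(\psi q_z-\psi_zq)\,dz-(\psi q_{\bar z}-\psi_{\bar z}q)\,d\bar z$$
is closed. It is the form used in the Moutard transformation. On a given component of $\Gamma^\circ$ choose $\omega$ for which $w_p(\omega)$ is not constant, and put
$$\theta(z)=\big(w_p(\omega)h_\omega-1\big)^{-1}\int_z^{z+\omega}\beta .$$
Where the inverse exists, $\theta$ is the unique primitive of $\beta$ with $\theta(z+\omega)=w_p(\omega)h_\omega\theta(z)$. By uniqueness this relation holds for all periods, so $\theta$ does not depend on the choice of $\omega$. It is meromorphic in $p$. It is holomorphic where $|\eta|$ is large and, for real solutions, wherever $\eta\ne0$.

We have $\partial(\theta,q)=-\psi_z+(\theta,q_z)$ and $(\theta_{\bar z},q_z)=u\psi$. Hence $(\theta,q)$ solves (1.1) with the multiplier $w_p$, and therefore
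$$(\theta,q)=r(p)\,\psi$$
for a meromorphic function $r$ on $\Gamma^\circ$. Define a holomorphic map $\mu\colon\Gamma^\circ\to\mathbb P^1$ and, where $r\ne1$, a vector $v\perp q$ by
$$\mu=\frac{r+1}{r-1},\qquad \theta=r\psi q+(r-1)v .\tag{2.3}$$
Let $Dv=dv+(v,dq)q$. The components of the equation $d\theta=\beta$ along $q$ and $q^\perp$ are
$$\mu\psi_z=(v,q_z),\qquad \psi_{\bar z}=(v,q_{\bar z}),\qquad D_zv=-\psi q_z,\qquad D_{\bar z}v=-\mu\psi q_{\bar z}.\tag{2.4}$$
This system is preserved by the substitution $z\leftrightarrow\bar z$, $\mu\mapsto1/\mu$, $v\mapsto v/\mu$.

*Remark 2.2.* In [12] a meromorphic function on a Fermi curve of finite genus encodes the constraint $(q,q)=1$. Here such a function is constructed first, and finiteness of the genus is deduced from it.

### 2.3 The two ends

**Lemma 2.3.** *If $|\mu(p)|\le1$ and $|\eta|$ is large, then $\delta_+=O(|\eta|^{-1})$ and $\mu=O(|\eta|^{-2})$.*

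*Proof.* Choose a Hermitian norm on $\mathbb C^N$, depending smoothly on $z$, that is invariant under the twisted action of $\Lambda$. By (2.4), $|d|v||=O(|v|+|\psi|)$. The function $a=e^{-\operatorname{Re}(\eta z)}|v|$ is periodic and Lipschitz, so
$$\|da\|^2+|\eta|^2\|a\|^2=\|da+a\operatorname{Re}(\eta\,dz)\|^2=O\big(\|a\|^2+\|\phi\|^2\big).$$
Together with the first two equations of (2.4), this gives
$$\|a\|+\|(\bar\partial+\ell)\phi\|+|\mu|\,\|(\partial+k)\phi\|=O(|\eta|^{-1})\|\phi\| .\tag{2.5}$$
On the other hand $\|(\bar\partial+\ell)\phi\|\ge\delta_+\|\phi\|$, and (2.2) implies $\|(\partial+k)\phi\|+\|(\bar\partial+\ell)\phi\|\ge|\eta|\|\phi\|$. Both assertions follow. ∎

For large $M$, the set $\{|\eta|>M\}\subset\Gamma^\circ$ is thus the disjoint union of the open sets $U_+$, where $|\mu|<1$, and $U_-$, where $|\mu|>1$. Represent the points of $U_+$ by the pairs $(k,\ell)$ with $\ell$ small. Then $k=\eta+o(1)$ is a holomorphic function on $U_+$, proper over $\{|k|>M+1\}$. By Lemma 2.1(ii) its degree is at most one.

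So $U_+$ is either bounded or has a single end, which is a punctured disc. In the second case we add a point $P_+$ with local coordinate $k^{-1}$, at which
$$\ell=\langle u\rangle k^{-1}+O(k^{-2}),\qquad \mu=O(k^{-2}).\tag{2.6}$$
The same applies to $U_-$ and $P_-$, with $k\leftrightarrow\ell$ and $\mu\mapsto1/\mu$. This proves the first assertion of Theorem 1.1. Every component of $\Gamma$ contains $P_+$ or $P_-$.

## 3 Real solutions

From now on $q$ is real and nonconstant, and $n=\mathcal E/2\pi=-\tau_2\langle u\rangle/\pi>0$.

### 3.1 Reducibility

In a basis diagonalizing $h$ the components of $q$ are Bloch solutions, so $\Gamma$ is not empty. Complex conjugation $w\mapsto\bar w$ induces an antiholomorphic involution $\iota$ of $\Gamma$. Replacing $\psi$ by $\bar\psi$ replaces $\beta$ by $-\bar\beta$. Hence $r\circ\iota=-\bar r$ and $\mu\circ\iota=1/\bar\mu$. Both points $P_\pm$ are therefore present, and $\iota$ interchanges them.

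The involution $\sigma$ fixes each of $P_\pm$, because $\delta_+\to0$ at $P_+$ but not at $P_-$. Put $\rho=\sigma\iota$, and let $\Gamma_+=\{|\mu|<1\}$, $\Gamma_-=\{|\mu|>1\}$.

For $|\mu|=1$, the system (2.4) shows that $|\psi|^2+|v|^2$ is constant in $z$. Consequently
$$\eta=0\quad\text{on }\{|\mu|=1\}.\tag{3.1}$$

**Lemma 3.1.** *If $q$ is isotropic, then $\Gamma_\pm$ are the components of $\Gamma$, and $\mu$ equals $0$ and $\infty$ on them. Otherwise $\Gamma$ is connected, and $\mu$ is nonconstant and unramified over the unit circle.*

*Proof.* We first show that $\mu\equiv0$ near $P_+$ if and only if $q$ is isotropic. Isotropy is equivalent to the vanishing of all the functions $t_j=(q_z,\partial^jq)$, $j\ge0$. Put $y_j=(\mu\psi q+v,\partial^jq)$. By (2.4), $\partial(\mu\psi q+v)=(\mu-1)\psi q_z$, so
$$y_0=\mu\psi,\qquad \partial y_j=y_{j+1}+(\mu-1)t_j\psi .$$
In what follows $p$ tends to $P_+$ through the points of Lemma 2.1(ii).

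Suppose that $\mu\equiv0$ and that $t_j$ is the first nonzero term of the sequence. Then $y_0=\dots=y_j=0$, and $t_j\psi=(v,\partial^{j+1}q)$. Dividing by $e^{kz+\ell\bar z}$ and using (2.5), we get $t_j=0$ in the limit, a contradiction.

Conversely, suppose all $t_j$ vanish. Then $y_j=\mu\,\partial^j\psi$. Let $J$ be the least integer such that $q,\dots,\partial^Jq$ are everywhere linearly dependent. On some open set we have $Lq=0$ for an operator $L=\partial^J+\sum_{j<J}a_j\partial^j$ with smooth coefficients. There $\mu L\psi=0$. Since $k^{-J}e^{-kz-\ell\bar z}L\psi\to1$ as distributions, $\mu\equiv0$ near $P_+$.

This settles the isotropic case. In the other case $\mu$ is nonconstant on the component of $P_+$, so this component meets $\{|\mu|=1\}$ in a curve. By (3.1), $\rho$ fixes those points of this curve that lie over smooth points of $C_u$, and hence all of them. Therefore $\rho$ preserves the component, which then contains $P_-=\rho(P_+)$ and equals $\Gamma$. The fixed set of an antiholomorphic involution is a smooth curve, so $\mu$ has no critical point on $\{|\mu|=1\}$. ∎

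### 3.2 Comparison with the zero-curvature curve

For $\mu=\lambda^2$, the substitution $\Psi=\psi q+\lambda^{-1}v$ turns (2.4) into (1.2). The function $\psi$ in any solution of (2.4) satisfies $\psi_{z\bar z}=(D_zv,q_{\bar z})=u\psi$.

**Lemma 3.2.** *Formula (1.3) holds for all $\lambda\in\mathbb C^\times$. In the isotropic case it holds with an empty product.*

*Proof.* Let $F\subset X$ be the countable set consisting of the singular points of $C_u$, the points where the Bloch solution is not unique, the images of the poles of $\theta$, and the eigencharacters of $h^{-1}$. Take $|\lambda|=1$ with $\lambda^2\ne1$. The operators $B_\omega(\lambda)$ are then unitary, so they can be diagonalized simultaneously.

Consider a joint eigenvector $(\psi,v)$ with character $w\notin F$. If $\psi=0$, then (2.4) gives $dv=0$ and $w\in F$. So $\psi\ne0$, the eigenspace is a line, and $w=w_p$ for a unique $p$. With $r=(\lambda^2+1)/(\lambda^2-1)$, formula (2.3) defines an equivariant primitive of $\beta$. Such a primitive is unique, so $\mu(p)=\lambda^2$. Conversely, every $p$ with $\mu(p)=\lambda^2$ and $w_p\notin F$ gives an eigenvector.

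Thus, for all but countably many $\lambda$ on the unit circle, the product in (1.3) divides the characteristic polynomial, and the roots of the quotient lie in a fixed countable set. The quotient and the remainder of this division are holomorphic in $\lambda\in\mathbb C^\times$. Hence the remainder vanishes identically and the quotient is constant. ∎

In the non-isotropic case this gives $d\le N$, and (2.6) gives $d\ge2$.

### 3.3 The energy as an area

For a holomorphic form $\gamma$ we write $|\gamma|^2=\frac i2\gamma\wedge\bar\gamma$. The following identity is an integrated form of the residue formula for the action in [12].

**Lemma 3.3.** $\displaystyle\int_{\Gamma_+}|d\ell|^2=\int_{\Gamma_-}|dk|^2=\pi^2n/\tau_2 .$

*Proof.* We have $|d\ell|^2=-\frac i2\,d(\eta\,d\ell)$, and $\eta=0$ on $\partial\Gamma_+$. By Stokes' theorem and (2.6), the first integral equals
$$-\frac i2\lim_{M\to\infty}\oint_{|k|=M}k\,d\ell=-\pi\langle u\rangle .$$
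The involution $\iota$ takes it to the second. ∎

## 4 The genus of an irreducible Fermi curve

At a branch point of $\mu$ two multipliers coincide, so their ratio is trivial. For rank two connections this observation is the starting point of [5], where it is combined with the quaternionic Plücker formula. We replace that formula by an estimate on the curve itself, in the spirit of the Chern–Levine–Nirenberg inequalities.

### 4.1 Counting points with trivial multiplier

Let $Z$ be a compact Riemann surface, possibly disconnected, divided by a smooth curve into two parts $Z_\pm$. Let $\Pi$ be a finite set disjoint from this curve. Let $w\colon Z\setminus\Pi\to X$ be holomorphic and nonconstant on every component. Assume that:

1. $\eta=0$ on the dividing curve;
2. near each point of $\Pi\cap Z_+$ the function $\ell$ is holomorphic and $k$ has a pole, and near each point of $\Pi\cap Z_-$ the reverse holds.

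Let $\nu$ be the sum of the orders of these poles. Put $\alpha=|d\ell|$ on $Z_+$ and $\alpha=|dk|$ on $Z_-$, and let $\mathcal A=\tau_2\int_Z\alpha^2$. Let $\mathfrak m$ be the number of points with $w=1$, each counted with multiplicity $\min(\operatorname{ord}k,\operatorname{ord}\ell)$ for the branches of $k,\ell$ that vanish there.

**Lemma 4.1.** $\ \mathfrak m\le C\big(\nu+\sqrt{\nu\mathcal A}\,\big).$

*Proof.* Put $\xi=k+\ell$ and $s=i(k-\ell)$, so that $\eta=\operatorname{Re}\xi-i\operatorname{Re}s$. The function $\xi$ is defined modulo $2\pi i$. On the part of $X$ where $|\xi|<\pi$, the function $s$ is defined modulo $2\pi i/\tau_2$. Every component of $Z$ meets $\Pi$, since otherwise the harmonic function $\eta$, and with it $w$, would be constant. So $\xi$ and $s$ are nowhere locally constant. We have
$$|ds|,\ \big|\nabla|\eta|\big|\ \le\ |dk|+|d\ell|\ \le\ |d\xi|+2\alpha .\tag{4.1}$$
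Fix $Y\ge36$ and put $\chi=e^{-|\eta|/Y}$.

*Step 1: a weighted area bound.* The map $\eta\colon Z_+\setminus\Pi\to\mathbb C$ is proper over $\mathbb C\setminus\{0\}$. Its degree is the total order of the poles of $k$, and it pulls the area form back to $|dk|^2-|d\ell|^2$. The same holds for $\bar\eta$ on $Z_-$, with $k\leftrightarrow\ell$. Hence
$$\int_Z\chi|d\xi|^2\le2\int_Z\chi\big(|dk|^2+|d\ell|^2\big)\le4\pi\nu Y^2+4\mathcal A/\tau_2 .\tag{4.2}$$

*Step 2: the area near $\xi=0$.* Consider the following subharmonic function of $\xi$:
$$\varphi=\tfrac12\log\big(t^2+\tau_2^{-2}\big)+\log(1+t),\qquad t=|e^\xi-1| .$$
Direct computation in the $\xi$-plane gives
$$|\nabla\varphi|\le2+\min\Big(\frac1t,\frac{\tau_2}2\Big),\qquad \Delta\varphi=|e^\xi|^2\left(\frac{2\tau_2^{-2}}{(t^2+\tau_2^{-2})^2}+\frac1{t(1+t)^2}\right).$$
In particular $\Delta\varphi\ge1/(9t)$ for $t\le1/2$. Using $\tau_2\ge\sqrt3/2$ we obtain
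$$|\nabla\varphi|\le4+9\Delta\varphi,\qquad|\nabla\varphi|\le3\tau_2,\qquad \tau_2^2\le C\Delta\varphi\ \text{ for }|\xi|\le1/\tau_2 .\tag{4.3}$$

Let $I=\int_Z\chi\,\Delta\varphi\,|d\xi|^2$. Near $\Pi$ we have $|\eta|=|\xi|+O(1)$, and $\Delta\varphi$ has finite mass in each period strip. So $I$ is finite, and we may integrate by parts without boundary terms. By (4.1) and (4.3),
$$I\le\frac1Y\int_Z\chi|\nabla\varphi|\big(2|d\xi|^2+\alpha^2\big)\le\frac1Y\Big(18I+8\int_Z\chi|d\xi|^2+3\mathcal A\Big).$$
Since $Y\ge36$, this and (4.2) give
$$I\le C(\nu Y+\mathcal A/Y).\tag{4.4}$$

*Step 3: from area to multiplicity.* On the set $\{|\xi|<\pi\}\subset Z\setminus\Pi$ the function $b=\log|\sinh(\tau_2s/2)|$ is single-valued. Where $b\ge0$ it satisfies $|\nabla b|\le\tau_2|ds|$. On the set
$$\Omega=\{|\xi|\le1/\tau_2,\ b\le\tau_2Y\}$$
we have $|\eta|\le3Y$. Thus $\Omega$ is compact, $\chi\ge e^{-3}$ on it, and (4.3) gives $\tau_2^2\int_\Omega|d\xi|^2\le CI$.

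For $y\in[\tau_2Y/2,\tau_2Y]$ consider the subharmonic function
$$G=\max\big(\log|\tau_2\xi|,\ b-y\big).$$
The measure $\Delta G$ has total mass $2\pi\mathfrak m$ at the points where $w=1$. The function $\min(1,\max(0,-G))$ is Lipschitz, is supported in $\Omega$, and equals $1$ near these points. Testing $\Delta G$ against it gives
$$2\pi\mathfrak m\le\int_{-1<G<0}|\nabla G|^2\le e^2\tau_2^2\int_\Omega|d\xi|^2+\tau_2^2\int_{\Omega\cap\{y-1<b<y\}}|ds|^2 .$$
The average of the last term over $y$ is at most
$$\frac{2\tau_2}Y\int_\Omega|ds|^2\le\frac{2\tau_2}Y\int_\Omega\big(2|d\xi|^2+8\alpha^2\big)\le CI+\frac{16\mathcal A}Y .$$
By (4.4), $\mathfrak m\le C(\nu Y+\mathcal A/Y)$. Take $Y=36+\sqrt{\mathcal A/\nu}$. ∎

### 4.2 End of the proof of Theorem 1.1(a)

Let $Z$ be the normalization of the curve $\{(p,p')\in\Gamma\times\Gamma:\mu(p)=\mu(p')\}$, with the diagonal component removed. Both projections $Z\to\Gamma$ have degree $d-1$. Divide $Z$ along $|\mu|=1$, which is a smooth curve by Lemma 3.1, and put
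$$w(p,p')=w_p/w_{p'} .$$

This map is nonconstant on every component. Indeed, each component contains a point $(P_+,p')$, and $p'\neq P_-$. If $w$ were constant, the pole of $k$ would force $p'=P_+$, and then $\ell(p)=\ell(p')$ nearby. By (2.6) and $\langle u\rangle\ne0$, the function $\ell$ is a local coordinate at $P_+$. So the component would be the diagonal.

The other assumptions of Section 4.1 follow from (3.1) and (2.6). We have $\nu\le4(d-1)$, and Lemma 3.3 gives $\mathcal A\le8\pi^2(d-1)n$. By Lemma 4.1,
$$\mathfrak m\le C(d-1)\big(1+\sqrt n\big).$$

Let $o\ne P_\pm$ be a point of the curve $\Gamma'$ of Remark 1.3. Let $\delta_o$ be its delta invariant, and let $e_i$ be the ramification indices of $\mu$ on its branches. For a generic linear combination $f$ of $k$ and $\ell$, the map $(\mu,f)$ sends the germ $(\Gamma',o)$ birationally onto a plane germ, whose delta invariant $\tilde\delta_o$ is at least $\delta_o$.

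The discriminant of this plane germ with respect to $f$ vanishes to order $2\tilde\delta_o+\sum(e_i-1)$. This order is also the sum of the orders of $f(p)-f(p')$ at the points of $Z$ lying over $(o,o)$. At those points $w=1$, and for generic $f$ the orders are the multiplicities counted in $\mathfrak m$.

Sum over $o$. The points $P_\pm$ contribute at most $2d-2$ to the ramification of $\mu$. The Riemann–Hurwitz formula therefore gives
$$2g(\Gamma)+2\sum_o\delta_o\le\mathfrak m .$$
This proves (1.4) and the statement of Remark 1.3.

Finally, let $q$ be untwisted. Then $B_\omega(1)=1$. By (1.3) and Lemma 3.1, the fibre $\mu^{-1}(1)$ consists of $d$ distinct points with $w_p=1$. Lemma 4.1 applied to $\Gamma$ itself, with $\nu=2$ and $\mathcal A=2\pi^2n$, gives $d\le C(1+\sqrt n)$. ∎

## 5 Isotropic solutions

In this section we prove Theorem 1.1(b).

### 5.1 The elliptic Calogero–Moser curve

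The component $\Gamma_+$ is compact, and $\ell$ maps it holomorphically to the elliptic curve $\mathbb C/\Lambda^*\cong\Sigma$, whose area is $\pi^2/\tau_2$. By Lemma 3.3 the degree of this map is $n$. In particular $n$ is an integer. Covers of this kind are the tangential covers of Treibich and Verdier [18], and their relation to the Calogero–Moser system is also treated in [7]. We include the short argument.

Let $\sigma_W$ and $\zeta_W$ be the Weierstrass functions of $\Lambda^*$. By Legendre's relation, $\zeta_W(\ell)-c\ell-(\tau_2/\pi)\bar\ell$ is periodic for a suitable constant $c$. Put $\varkappa=(\tau_2/\pi)k-c\ell$. Then $K=\varkappa+\zeta_W(\ell)$ is a single-valued meromorphic function on $\Gamma_+$.

Let $Q(K,\ell)=\prod_{j=1}^n(K-K_j(\ell))$, the product being taken over the sheets. The coefficients of $Q$ are elliptic functions with poles only on $\Lambda^*$. Moreover, $Q(\varkappa+\zeta_W(\ell),\ell)$ has at most a simple pole at $\ell=0$ for fixed $\varkappa$, because $k$ is singular only on the sheet through $P_+$.

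The leading coefficient of any polynomial in $K$ with these two properties is an elliptic function with at most one simple pole, and so is constant. The polynomials
$$Q_j=\sigma_W(\ell)^{-1}\,\sigma_W(\ell+\partial_\varkappa)\,\varkappa^j\Big|_{\varkappa=K-\zeta_W(\ell)}$$
have both properties and are monic of degree $j$. By induction on the degree, $Q=Q_n+\sum_{j\ge1}I_jQ_{n-j}$ with constants $I_j$. Thus $\Gamma_+$ is the normalization of the curve
$$\sigma_W(\ell+\partial_\varkappa)\big(\varkappa^n+I_1\varkappa^{n-1}+\dots+I_n\big)=0 .$$
This is the $n$-particle Calogero–Moser spectral curve in the form of D'Hoker and Phong [3]. Since $\sigma$ preserves $\Gamma_+$ and $Q_j(-K,-\ell)=(-1)^jQ_j(K,\ell)$, all $I_j$ with odd $j$ vanish. This is the symmetry meant in the theorem. In [13] such curves are associated with the turning points of the system.

### 5.2 The genus

Add the point $k=\infty$ to each fibre of $X\to\mathbb C/\Lambda^*$. The result is a ruled surface with a section $S$ at infinity and fibre class $\mathsf f$. The form $dk\wedge d\ell$ shows that the canonical class is $-2S$, and adjunction for the elliptic curve $S$ gives $S^2=0$.

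The image $C_+$ of $\Gamma_+$ satisfies $C_+\cdot S=1$ and $C_+\cdot\mathsf f=n$. So it is numerically equivalent to $nS+\mathsf f$, and by adjunction its arithmetic genus is $n$. Hence $g(\Gamma_+)\le n$.

Now let $q$ be untwisted and full. By Lemma 3.2, all eigenvalues of $B_\omega(\lambda)$ equal those of $B_\omega(1)=1$. For $|\lambda|=1$ the operator is unitary, so it is the identity. The fundamental solution of (1.2) with $\Psi(0)=1$ is therefore periodic. Its $\lambda$-derivative at $\lambda=1$ is a periodic primitive of $A_z\,dz-A_{\bar z}\,d\bar z$. Thus $\langle A_z\rangle=\langle A_{\bar z}\rangle=0$, which means
$$\langle q^i\partial q^j\rangle=\langle q^i\bar\partial q^j\rangle=0 .\tag{5.1}$$

Extend $q^1,\dots,q^N$ to a real basis $\phi_1,\dots,\phi_{N'}$ of the periodic solutions of (1.1). Near $(k,\ell)=(0,0)$ the finite system of Section 2.1 has entries
$$k\langle\phi_i\bar\partial\phi_j\rangle+\ell\langle\phi_i\partial\phi_j\rangle+O\big(|k|^2+|\ell|^2\big).$$
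By (5.1), the entries of the first $N\times N$ block vanish to second order. Each term of the determinant contains at least $2N-N'$ of them. So $\mathcal D$ vanishes to order at least $2N$.

Since $\mathcal D$ is reduced, $C_u$ has multiplicity at least $2N$ at $w=1$. Its two components are interchanged by $\iota$, so $C_+$ has multiplicity at least $N$ there. Such a point has delta invariant at least $N(N-1)/2$. This proves (1.5) and completes the proof of Theorem 1.1. ∎

## 6 Examples

### 6.1 Instantons

For $l\ge2$, Krichever and Nekrasov [13, Section 5.3] construct untwisted real instantons of the $O(3)$ model of degree $l$, and hence of energy $4\pi l$, from curves of genus $2l-3$. Their Baker–Akhiezer function is a Bloch solution, so each such curve maps onto $\Gamma_+$. The map has degree one, because $k$ has a single simple pole. Thus (1.5) is an equality for these solutions, and the total genus is $\mathcal E/\pi-6$. The linear growth in Theorem 1.1(c) cannot be improved.

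### 6.2 Winding strings

Let $V(y)$ be a real periodic $m$-gap potential with band edges $E_0<\dots<E_{2m}$. The operator $-\partial_y^2+V$ has real periodic or antiperiodic eigenfunctions $f_j$, with eigenvalues $E_{2j}$, such that $\sum_{j=0}^mf_j^2=1$ [15]. Following the winding ansatz of [12], take $E_*>E_{2m}$ and put
$$q=\Big(f_j(y)\,e^{ix\sqrt{E_*-E_{2j}}}\Big)_{j=0}^m\in S^{2m+1}\subset\mathbb C^{m+1}.$$
Then $\Delta q=(V-E_*)q$. So $q$ is a real twisted solution with $N=2m+2$, for any choice of the period in $x$.

The Bloch solutions $e^{i\vartheta x}f(y)$ are parametrized by the curve $W^2=\prod_j(E_*-E_j-\vartheta^2)$, which has genus $2m$. As in Section 6.1, it maps onto $\Gamma$ with degree one. Letting the period in $x$ tend to zero, we obtain $g(\Gamma)=N-2$ with arbitrarily small energy. So the factor $d$ in (1.4) is needed.

### 6.3 Doubles of Lamé curves

**Proposition 6.1.** *For every even $g\ge2$, the $O(3)$ model on the square torus has real twisted non-isotropic solutions with $g(\Gamma)=g$ and energy arbitrarily close to $\pi g(g+2)$.*

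We obtain the spectral data from the implicit function theorem, as is done at other degenerations in [4, 2]. The computation of the derivative is of the kind used for isoperiodic deformations [6].

*Proof. Step 1: the Lamé curve.* Let $g=2m$ and $\Lambda=\mathbb Z+i\mathbb Z$. The Bloch solutions of the Lamé equation $f''=(m(m+1)\wp+E)f$ are parametrized by a curve $W^2=\prod_{j=0}^{2m}(E-E_j)$ with real $E_0<\dots<E_{2m}$ [10]. Shift $E$ so that $E_0=0$. The multipliers give a map to $X$ with
$$dk=a(E)\frac{dE}W,\qquad d\ell=b(E)\frac{dE}W .$$
The expansion of $f'/f$ at $E=\infty$ and the identity $\int_z^{z+\omega}\wp=-\pi\bar\omega$ show that the polynomials $a,b$ have degrees $m$ and $m-1$, and that $k\ell\to-\pi m(m+1)/2$.

The forms $(a\pm b)\,dE/W$ are proportional to the differentials of the quasi-momenta of the two real Hill operators on the lines $i/2+\mathbb R$ and $1/2+i\mathbb R$. Each of $a\pm b$ has one zero in each of the $m$ finite gaps of its operator. These gaps are the intervals $(E_{2j-2},E_{2j-1})$ for the first operator and $(E_{2j-1},E_{2j})$ for the second. Hence $a$ and $b$ are coprime.

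*Step 2: the period map.* Let $E_1,\dots,E_{2m}$, the polynomial $b$, and the nonleading coefficients of $a$ vary over $\mathbb C$. We claim that the $4m$ periods of $dk$ and $d\ell$ are local coordinates on this $4m$-dimensional space.

If a tangent vector annihilates the periods, then the variations of $dk$ and $d\ell$ at fixed $E$ are exact. They are holomorphic at $E=0$ and $E=\infty$, and have at most double poles at the other branch points. So they equal $d(Ec_1/W)$ and $d(Ec_2/W)$, with polynomials $c_i$ of degree less than $m$. Comparing polar parts gives
$$E_jc_1(E_j)=-\dot E_j\,a(E_j),\qquad E_jc_2(E_j)=-\dot E_j\,b(E_j),\qquad j=1,\dots,2m .$$
Thus $c_1b-c_2a$ has $2m$ zeros and degree less than $2m$, so it vanishes. By coprimality $c_1=c_2=0$ and $\dot E_j=0$. Then $\dot a=\dot b=0$, which proves the claim.

*Step 3: doubling.* For small $\epsilon>0$ consider the curve $\tilde\Gamma$ of genus $2m$ given by
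$$W^2=E\prod_{j=1}^{2m}(E-E_j)\Big(1-\frac{\epsilon^2}{\bar E_jE}\Big),$$
with the function $\mu=\epsilon/E$. It has an antiholomorphic involution $\rho$ that covers $\mu\mapsto1/\bar\mu$ and fixes the single oval $|\mu|=1$. For a meromorphic form $\gamma$ put $\gamma^\dagger=-\overline{\rho^*\gamma}$. One computes
$$\big(E^j\,dE/W\big)^\dagger=c_0\,\epsilon^{2j+1}E^{-j-1}\,dE/W,\qquad c_0^2=\prod_iE_i/\bar E_i .$$
Define
$$d\tilde k=a\frac{dE}W+\Big(b\frac{dE}W\Big)^\dagger,\qquad d\tilde\ell=b\frac{dE}W+\Big(a\frac{dE}W\Big)^\dagger .$$
The only pole of $d\tilde k$ is a double pole at $\mu=0$, and $d\tilde\ell=(d\tilde k)^\dagger$.

Choose a basis of $2m$ cycles of the half $\{|\mu|<1\}$, independent of $\epsilon$. The periods over these cycles depend smoothly on all parameters up to $\epsilon=0$, where they become the periods of Step 2. By the implicit function theorem we can adjust $E_j,a,b$ so that they keep their initial values. These cycles and their images under $\rho$ generate $H_1(\tilde\Gamma,\mathbb Z)$. Hence the forms $\Theta_\omega=\omega\,d\tilde k+\bar\omega\,d\tilde\ell$, for $\omega=1,i$, have all their periods in $2\pi i\mathbb Z$.

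*Step 4: the harmonic map.* We use Hitchin's theorem [9, Theorem 8.1] in the following form; see also [2, Sections 2 and 3]. Take a smooth double cover of the $\mu$-line that is real with respect to $\mu\mapsto1/\bar\mu$, branched at $0$ and $\infty$, and unbranched over $|\mu|=1$. Suppose it carries two odd differentials with $\Theta=\Theta^\dagger$ and periods in $2\pi i\mathbb Z$, whose only singularities are double poles over $0$ and $\infty$, with principal parts independent over $\mathbb R$. Then it is the spectral curve of a family of flat $SL(2,\mathbb C)$ connections $\nabla+\mu^{-1}\Phi-\mu\Phi^*$ on the torus whose modulus is the ratio of the principal parts. Here $\nabla$ is unitary, $\Phi\neq0$ is a nilpotent holomorphic $(1,0)$-form, and the two differentials are the logarithmic differentials of the holonomy eigenvalues.

Apply this to $(\tilde\Gamma,\Theta_1,\Theta_i)$, and let $\tilde w^{\pm1}$ be the eigenvalues. Let $L$ be the holomorphic line subbundle determined by $\ker\Phi$. Then $\nabla=\nabla_0+\Xi-\Xi^*$, where $\nabla_0$ preserves $L$ and $L^\perp$, and $\Xi\colon L\to L^\perp$ has type $(1,0)$. For $\mu=\lambda^2$, conjugation by $\operatorname{diag}(\lambda,1)$ turns the family into
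$$\nabla_0+\lambda^{-1}(\Phi+\Xi)-\lambda(\Phi+\Xi)^* .$$
Read $q=i(\pi_L-\pi_{L^\perp})\in S^2\subset\mathfrak{su}(2)$ in a frame that is parallel at $\lambda=1$. The adjoint representation of the last family is then (1.2). Its flatness means that $q$ is a real twisted solution.

The operators $B_\omega$ have eigenvalues $\tilde w(\omega)^{\pm2}$ and $1$. By Lemma 3.2, $q$ is not isotropic, $\Gamma\cong\tilde\Gamma$, and $(dk,d\ell)=\pm2(d\tilde k,d\tilde\ell)$. By (2.6), $\mathcal E=-2\lim_{p\to P_+}k\ell$. As $\epsilon\to0$ this tends to $4\pi m(m+1)=\pi g(g+2)$. ∎

Thus the factor $\sqrt{\mathcal E}$ in (1.4) is optimal for every fixed $N\ge3$.
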